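\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Omb}{\Omega_b}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Fa}{F^{\mathrm{art}}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the identification of transmission\\[6pt]
eigenvalues with artificial background}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}
\vspace{0.3cm}

\noindent\textbf{Abstract.}
We consider the theorem of Audibert, Chesnel and Haddar that identifies the transmission eigenvalues (TEs) of a zero-index artificial background from farfield data. In this note, we reduce it to the Fredholm alternative for one operator, applied to the vector that represents evaluation at the sampling point. No interior transmission problem with source terms is solved, and the $F_\sharp$ theorem of the factorization method is not used. The proof holds at every wavenumber, including those where the norm equivalence invoked in the original argument fails.\\[6pt]
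\noindent\textbf{Keywords.} Inverse scattering, transmission eigenvalues, generalized linear sampling method.\\[6pt]
\noindent\textbf{Mathematics Subject Classification.} 35R30, 35P25, 35J40, 47A53.\\[10pt]
\noindent\textbf{Une preuve courte de l'identification des valeurs propres de transmission en milieu de référence artificiel}\\[3pt]
\noindent\textbf{Résumé.}
Un théorème d'Audibert, Chesnel et Haddar identifie, à partir de champs lointains, les valeurs propres de transmission associées à un milieu artificiel d'indice nul. Nous le ramenons à l'alternative de Fredholm pour un seul opérateur. La preuve n'utilise ni problème de transmission intérieur avec termes sources, ni le théorème $F_\sharp$, et vaut pour tout nombre d'onde.

\section{Introduction}

Sampling methods detect transmission eigenvalues (TEs) through the blow up of regularized solutions of the farfield equation. This was proved in \cite{CaCH10} and later recast in the framework of the Generalized Linear Sampling Method (GLSM) \cite{AuHa14,CaCoHa16}. In \cite{ACH18}, Audibert, Chesnel and Haddar subtract from the data the farfield operator of an artificial Zero-Index Material (ZIM). The TEs then become the eigenvalues of a self-adjoint buckling problem, and their main result \cite[Theorem 3.1]{ACH18} states that a GLSM indicator recovers them.

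For the proof, they refer to the scheme of \cite[Theorem 7]{AuCaHa17} (see \cite{CaCoHa16}, and \cite{ACHN} for a later implementation). This scheme has several layers. An abstract GLSM theorem converts boundedness of the indicator into a range condition. That condition is converted into an interior transmission problem whose Cauchy data are those of a point source. One shows that this problem is well posed away from TEs, and one obtains an obstruction at TEs from Green's formula and unique continuation. Finally, the penalty term must be equivalent to the squared norm of the incident field, which is the content of the $F_\sharp$ theorem \cite[Theorem 2.15]{KiGr08}. This last theorem has a strict positivity hypothesis that cannot be dropped \cite[Remark 3.2]{Fu19}. For the ZIM background, the equivalence is in fact false at infinitely many wavenumbers (Section \ref{secDiscussion}).

In this note, we give a more direct proof. We write the modified farfield operator as $\cH^*T\cH$, where $\cH$ is the Herglotz operator of \emph{free space} and $T$ is a Fredholm operator on the space of square integrable Helmholtz solutions. The farfield of a point source at $z$ is $\cH^*K_z$, where $K_z$ represents evaluation at $z$. Now $K_z$ is in the range of $T$ exactly when all elements of $\ker T^*$ vanish at $z$. This observation replaces the study of the interior problem with sources, both at TEs and away from them. We also note that the penalty only has to control the incident field up to a finite dimensional space, and this takes a few lines to prove. The only scattering results we quote concern the direct problem.

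Several ingredients come from earlier work. Reading TEs on the middle operator of a factorization is an idea of \cite{KiLe13}. It was adapted to artificial backgrounds in \cite{ACH19}, which is the work closest to our Lemma \ref{lemKernel} and which proves a different criterion, based on the phases of farfield eigenvalues. The comparison and weak limit arguments in Steps 2 and 3 below are those of \cite{AuHa14}, with a finite dimensional correction. The use of zero sets goes back to \cite{CaCH10}, and values of Herglotz waves at the sampling point are central in \cite{Ar04}. Finiteness of the number of eigenvalues of one sign, used in Lemma \ref{lemPenalty}, is familiar from the factorization and monotonicity methods \cite{KiGr08,GrHa18,Fu21}.

\section{Setting}\label{secSetting}

Fix $d\in\{2,3\}$, $k>0$ and a bounded Lipschitz domain $\Omb\subset\R^d$ with connected exterior. The index $n\in\mL^\infty(\R^d)$ is real valued, equals $1$ outside $\Omb$ and satisfies $\operatorname{ess\,inf}n>0$. The ZIM index $\rho$ equals $0$ in $\Omb$ and $1$ outside. For $m\in\{n,\rho\}$ and an incident wave $u_i$, the scattering problem is
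\begin{equation}\label{scat}
\begin{array}{|l}
\mbox{Find }u=u_i+u_s\in\mH^2_{\mathrm{loc}}(\R^d)\mbox{ such that}\\[2pt]
\Delta u+k^2m\,u=0\mbox{ in }\R^d\mbox{ and }u_s\mbox{ is outgoing.}
\end{array}
\end{equation}
Outgoing means that $\partial_ru_s-iku_s=o(r^{-(d-1)/2})$ uniformly as $r=|x|\to\infty$. The farfield is then defined by $u_s(r\theta)=e^{ikr}r^{-(d-1)/2}(u_s^\infty(\theta)+O(1/r))$. For $g\in\mL^2(\Sd)$, let
\[
u_i(g)(x):=\int_{\Sd}g(\theta)e^{ik\theta\cdot x}\,ds(\theta),\qquad \cH g:=u_i(g)|_{\Omb}\in\mL^2(\Omb).
\]
The operator $\cH$ is compact. We write $Fg$ and $\tilde Fg$ for the farfields generated by $u_i(g)$ when $m=n$ and $m=\rho$ respectively, and we set $\Fa:=F-\tilde F$. Inner products are linear in the first argument. For an operator $S$, we put $\re S=(S+S^*)/2$, $\im S=(S-S^*)/(2i)$ and $|S|=(S^*S)^{1/2}$.

We use three classical facts on the direct problem \cite{CoKr,CaCoHa16}.
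\begin{itemize}
\item[(a)] Problem (\ref{scat}) has a unique solution.
\item[(b)] (Rellich) An outgoing Helmholtz solution in $\R^d\setminus\overline{\Omb}$ with zero farfield vanishes.
\item[(c)] Let $\Phi(x)=\frac i4H_0^{(1)}(k|x|)$ if $d=2$ and $\Phi(x)=e^{ik|x|}/(4\pi|x|)$ if $d=3$. For $f\in\mL^2(\Omb)$ extended by zero, $Vf:=k^2\Phi*f$ is the unique outgoing $\mH^2_{\mathrm{loc}}$ solution of $(\Delta+k^2)Vf=-k^2f$. As an operator on $\mL^2(\Omb)$, $V$ is compact. The farfield of $Vf$ is $\gamma\cH^*f$, where $\gamma=k^2e^{i\pi/4}/\sqrt{8\pi k}$ if $d=2$ and $\gamma=k^2/(4\pi)$ if $d=3$.
\end{itemize}
Since $\Omb$ is Lipschitz, $\mH_0^2(\Omb)$ consists of the $\mH^2(\R^d)$ functions that vanish outside $\Omb$. Hence (b) and (c) give
\begin{equation}\label{rellich}
\cH^*f=0\quad\Longleftrightarrow\quad -k^2f=(\Delta+k^2)w\ \mbox{ for some }w\in\mH^2_0(\Omb),\qquad\mbox{and then }w=Vf.
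\end{equation}
Taking orthogonal complements, we see that the closure of $\ran\cH$ is
\[
X:=\{v\in\mL^2(\Omb);\ \Delta v+k^2v=0\mbox{ in }\Omb\}.
\]
Thus $\cH^*$ is injective on $X$, and $\cH^*=\cH^*P$ where $P$ is the orthogonal projection onto $X$.

By (c), Problem (\ref{scat}) amounts to $u-V((m-1)u)=u_i$ in $\Omb$. By (a) and the compactness of $V$, the operators $L:=(I-V(n-1))^{-1}$ and $\tilde L:=(I+V)^{-1}$ exist on $\mL^2(\Omb)$ and are compact perturbations of $I$. They map incident fields to total fields. The farfield of $u_s=V((m-1)u)$ is $\gamma\cH^*((m-1)u)$, so
\begin{equation}\label{facto}
\Fa=\cH^*T\cH,\quad \tilde F=\cH^*\tilde T\cH,\qquad\mbox{where}\quad T:=\gamma P\big((n-1)L+\tilde L\big),\quad\tilde T:=-\gamma P\tilde L.
\end{equation}
We regard $T$ and $\tilde T$ as operators from $X$ to $X$.

\section{Identification of transmission eigenvalues for the ZIM background}

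The TEs of the ZIM background are the values $k^2$ for which the following problem has a solution:
\begin{equation}\label{buckling}
\begin{array}{|l}
\mbox{Find }w\in\mH^2_0(\Omb)\setminus\{0\}\mbox{ such that}\\[2pt]
\Delta(n^{-1}\Delta w)=-k^2\Delta w\mbox{ in }\Omb.
\end{array}
\end{equation}
Let $\phi_z(\theta):=e^{-ik\theta\cdot z}$, which is the farfield of a point source at $z$ up to a constant factor.\footnote{The test function of \cite{ACH18} is also defined as this farfield, but is printed as $e^{ik\theta\cdot z}$, which corresponds to a source at $-z$. We use the sign dictated by the radiation condition, as in \cite{ACHN}.} With $\tilde F_\sharp:=|\tilde F+\tilde F^*|+|\tilde F-\tilde F^*|$, define for $\alpha>0$
\[
q(g):=(\tilde F_\sharp g,g),\qquad J_\alpha(g,\phi):=\alpha\,q(g)+\|\Fa g-\phi\|^2,
\]
and choose any $g_z^\alpha\in\mL^2(\Sd)$ such that
\begin{equation}\label{almostmin}
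J_\alpha(g_z^\alpha,\phi_z)\le\alpha+\inf_gJ_\alpha(g,\phi_z).
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{ACH18}}]\label{thmMain}
Suppose that the range of $\Fa$ is dense, and let $Z$ be the set of $z\in\Omb$ such that $q(g_z^\alpha)$ stays bounded as $\alpha\to0$. Then $Z$ is nowhere dense in $\Omb$ if and only if $k^2$ is an eigenvalue of (\ref{buckling}).
\end{theorem}

\noindent We shall see that $Z$ is exactly the set of common zeros of the functions in $\ker T^*$. We need one lemma on $T$ and one on $q$.

\begin{lemma}\label{lemKernel}
The operator $T$ is Fredholm of index zero. Its kernel is non trivial if and only if $k^2$ is an eigenvalue of (\ref{buckling}).
\end{lemma}

\begin{proof}
The operator $\gamma^{-1}T$ is a compact perturbation of $v\mapsto P(nv)$, which is coercive on $X$. This gives the first claim.

Let $v\in\ker T\setminus\{0\}$. Set $u=Lv$, $\tilde u=\tilde Lv$ and $f=(n-1)u+\tilde u$, so that $Pf=0$ and
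\begin{equation}\label{twofields}
v=u-V((n-1)u)=\tilde u+V\tilde u.
\end{equation}
Then $w:=u-\tilde u=Vf$ belongs to $\mH_0^2(\Omb)$ by (\ref{rellich}). Applying $\Delta+k^2$ to (\ref{twofields}) gives $\Delta u=-k^2nu$ and $\Delta\tilde u=0$. Hence $\Delta w=-k^2nu\not\equiv0$, and $n^{-1}\Delta w+k^2w=-k^2\tilde u$ is harmonic. So $w$ solves (\ref{buckling}).

Conversely, let $w$ solve (\ref{buckling}). Set $u=-(k^2n)^{-1}\Delta w\not\equiv0$ and $\tilde u=u-w$, which is harmonic. Then $f=(n-1)u+\tilde u$ satisfies $-k^2f=(\Delta+k^2)w$, so (\ref{rellich}) gives $Pf=0$ and $Vf=u-\tilde u$. The two expressions in (\ref{twofields}) therefore define the same function $v$, and $(\Delta+k^2)v=\Delta\tilde u=0$. Thus $v\in X$, $Lv=u\not\equiv0$, $\tilde Lv=\tilde u$ and $Tv=\gamma Pf=0$.
\end{proof}

\begin{lemma}\label{lemPenalty}
The operator $R:=\re\tilde T$ is Fredholm, and there are $c,C>0$ such that
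\[
c\,\|R\cH g\|^2\le q(g)\le C\,\|\cH g\|^2\qquad\mbox{for all }g\in\mL^2(\Sd).
\]
\end{lemma}

\begin{proof}
The operator $\tilde T+\gamma I$ is compact and $\re\gamma>0$. So $R$ is Fredholm, and $-R$ is non negative on a subspace of finite codimension. If $d=2$, the same holds for $-\im\tilde T$ because $\im\gamma>0$. If $d=3$, then $\gamma>0$ and $\im\tilde T\ge0$. Indeed, in either dimension $\im\Phi(x)$ is a positive multiple of $\int_{\Sd}e^{ik\theta\cdot x}ds(\theta)$, so $\im V$ is a positive multiple of $\cH\cH^*$, and with $\tilde u=\tilde Lv$ we get
\begin{equation}\label{energy}
\im(\gamma^{-1}\tilde Tv,v)=-\im(\tilde u,\tilde u+V\tilde u)=\im(V\tilde u,\tilde u)\ge0.
\end{equation}
Therefore $\tilde F_\sharp/2$ is the sum of two operators $|M|$, where $M=\cH^*S\cH$ and $S$ (equal to $-R$ or to $\pm\im\tilde T$) is non negative on a subspace of finite codimension.

Such an $M$ is compact, self-adjoint and non negative on a subspace of finite codimension. It thus has finitely many negative eigenvalues $\mu_j$, counted with multiplicity. The corresponding orthonormal eigenvectors $e_j=\mu_j^{-1}Me_j$ are of the form $\cH^*f_j$. The upper bound follows from
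\[
(|M|g,g)=(S\cH g,\cH g)+2\sum_j|\mu_j|\,|(\cH g,f_j)|^2.
\]
For the lower bound, take $S=-R$. The Cauchy--Schwarz inequality in an eigenbasis of $M$ gives
\[
|(R\cH g,\cH h)|^2=|(Mg,h)|^2\le(|M|g,g)\,(|M|h,h)\le q(g)\,C\|\cH h\|^2
\]
for all $h\in\mL^2(\Sd)$, and the functions $\cH h$ are dense in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
\textbf{Step 1.} Let $z\in\Omb$. By interior elliptic regularity, $v\mapsto v(z)$ is continuous on $X$, so $v(z)=(v,K_z)$ for some $K_z\in X$. From $(g,\cH^*K_z)=(\cH g)(z)=(g,\phi_z)$, we get $\phi_z=\cH^*K_z$. The Fredholm alternative reads
\begin{equation}\label{alternative}
K_z\in\ran T\quad\Longleftrightarrow\quad v(z)=0\ \mbox{ for all }v\in\ker T^*.
\end{equation}
If $k^2$ is not an eigenvalue, then $\ker T^*=\{0\}$ by Lemma \ref{lemKernel}, and these conditions hold for all $z\in\Omb$. If $k^2$ is an eigenvalue, then $\ker T^*$ contains a non zero Helmholtz solution. It is analytic in the domain $\Omb$, so its zero set is nowhere dense. It remains to show that $z\in Z$ if and only if $K_z\in\ran T$.

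\textbf{Step 2.} Suppose that $K_z=Tv$. Take $g_j$ with $\cH g_j\to v$. Then $\Fa g_j\to\phi_z$ by (\ref{facto}), so Lemma \ref{lemPenalty} gives $\inf_gJ_\alpha(g,\phi_z)\le\alpha C\|v\|^2$. By (\ref{almostmin}), $q(g_z^\alpha)\le1+C\|v\|^2$ for all $\alpha>0$.

\textbf{Step 3.} Suppose that $q(g_j)$ is bounded, where $g_j=g_z^{\alpha_j}$ and $\alpha_j\to0$. For each fixed $g$, (\ref{almostmin}) gives $\limsup_j\|\Fa g_j-\phi_z\|\le\|\Fa g-\phi_z\|$. Since the range of $\Fa$ is dense, $\Fa g_j\to\phi_z$.

Write $\cH g_j=a_j+b_j$ with $a_j\perp\ker R$ and $b_j\in\ker R$. By Lemma \ref{lemPenalty}, $(Ra_j)$ is bounded and $R$ is Fredholm, so $(a_j)$ is bounded. Along a subsequence it converges weakly to some $a\in X$. Then $\cH^*Tb_j=\Fa g_j-\cH^*Ta_j$ converges weakly to $\phi_z-\cH^*Ta$. As $\cH^*T(\ker R)$ is finite dimensional, this limit equals $\cH^*Tb$ for some $b\in\ker R$. Thus $\cH^*K_z=\cH^*T(a+b)$, and $K_z=T(a+b)$ because $\cH^*$ is injective on $X$.
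\end{proof}

\noindent The proof is complete, and the next two sections are complements. Step 3 shows in addition that $q(g_z^\alpha)\to+\infty$ for every $z\in\Omb\setminus Z$. Density of the range served only to make the residual tend to zero. This is automatic when $\alpha^{-1}J_\alpha(g_z^\alpha,\phi_z)$ is bounded, so with that quantity as the indicator, the theorem holds without the density assumption.

\section{The case of a non penetrable background}

The same argument gives the companion result of \cite{ACH18}. Let $Bu=u$ or $Bu=\partial_\nu u+\beta u$ on $\partial\Omb$, with $\beta\in\R$ and $\nu$ the outward normal. In this section, $\tilde F$ is the farfield operator of the obstacle $\Omb$ with the condition $B\tilde u=0$, and $\Fa$, $q$, $Z$ are redefined accordingly. The eigenvalue problem is
\begin{equation}\label{cavity}
u\in\mH^1(\Omb)\setminus\{0\},\qquad\Delta u+k^2nu=0\mbox{ in }\Omb,\qquad Bu=0\mbox{ on }\partial\Omb.
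\end{equation}

\begin{theorem}[{\cite[Theorem 4.1]{ACH18}}]
Suppose that the range of $\Fa$ is dense and that (\ref{cavity}) has no solution when $n$ is replaced by $1$. Then $Z$ is nowhere dense in $\Omb$ if and only if (\ref{cavity}) has a solution.
\end{theorem}

\begin{proof}
Replace $X$ by $\mH^{1/2}(\partial\Omb)$ in the Dirichlet case and by $\mH^{-1/2}(\partial\Omb)$ in the Robin case. Replace $\cH$ by the compact operator $\cH_B:g\mapsto Bu_i(g)$. For $\psi\in X^*$, set $W\psi(x)=k^2\int_{\partial\Omb}B_y\Phi(x-y)\psi(y)\,ds(y)$. This field is outgoing, with farfield $\gamma\cH_B^*\psi$. We use uniqueness for the exterior problem and the following standard properties of layer potentials \cite[Chapters 6, 7, 9]{McLean}. The trace $\Lambda\psi:=BW\psi$ is the same from both sides. The jumps of the Cauchy data of $W\psi$ determine $\psi$. Up to sign, $\Lambda:X^*\to X$ is a compact perturbation of a self-adjoint coercive operator.

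If $\Lambda\psi=0$, then $W\psi$ vanishes on both sides by uniqueness, so $\psi=0$. Thus $\Lambda$ is invertible. By (b), $\cH_B^*\psi=0$ implies $\Lambda\psi=0$, so $\cH_B$ has dense range. Let $Ef\in\mH^1(\Omb)$ be the Helmholtz solution with $BEf=f$. Then $E:X\to\mL^2(\Omb)$ is compact and injective, and $\cH=E\cH_B$. Identifying $X^*$ with $X$, we obtain (\ref{facto}) for $\cH_B$, with
\[
T=\gamma\big(E^*(n-1)LE+\Lambda^{-1}\big),\qquad\tilde T=-\gamma\Lambda^{-1}.
\]
So $T$ is Fredholm of index zero. The map $f\mapsto u=LEf$ is a bijection from $X$ onto the $\mH^1(\Omb)$ solutions of $\Delta u+k^2nu=0$, with inverse $u\mapsto B(u-V((n-1)u))$. Moreover, $\cH_B^*Tf$ is the farfield of $V((n-1)u)+W\Lambda^{-1}f$, and applying $B$ to this field gives $Bu$. Hence $Tf=0$ if and only if $Bu=0$, which is Lemma \ref{lemKernel} for (\ref{cavity}).

The proof of Lemma \ref{lemPenalty} also applies. Indeed, $\gamma^{-1}\tilde T$ is, up to sign, a compact perturbation of a self-adjoint coercive operator, and $\im(-\Lambda^{-1})\ge0$ because $\im\Lambda$ is a positive multiple of $\cH_B\cH_B^*$. Steps 1--3 are then unchanged, with $K_z$ representing $f\mapsto(Ef)(z)$.
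\end{proof}

\section{Discussion of the assumptions}\label{secDiscussion}

We return to the ZIM background and check two points in the comparison with \cite{ACH18}.

\medskip\noindent\textbf{The penalty need not be equivalent to $\|\cH g\|^2$.}
Let $k^2$ be one of the infinitely many eigenvalues of (\ref{buckling}) for the index $1$, a case that Theorem \ref{thmMain} does not exclude. Lemma \ref{lemKernel} for that index gives $v\ne0$ with $\tilde Tv=0$. By (\ref{energy}), the operator $\im(\gamma^{-1}\tilde T)$ is non negative. Its quadratic form vanishes at $v$, so it annihilates $v$, and $\tilde T^*v=0$ as well. If $\cH g_j\to v$, then $\tilde Fg_j$ and $\tilde F^*g_j$ tend to zero, and hence so does $\tilde F_\sharp g_j$. For fixed $l$, write $q(g_j)=(\tilde F_\sharp g_j,g_l)+(\tilde F_\sharp g_j,g_j-g_l)$. Lemma \ref{lemPenalty} gives $\limsup_jq(g_j)\le C\|v\|\,\|v-\cH g_l\|$. Letting $l\to\infty$, we find $q(g_j)\to0$, although $\|\cH g_j\|\to\|v\|>0$.

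\medskip\noindent\textbf{Connectedness of the exterior cannot be dropped.}
This assumption is implicit in \cite{ACH18}, through the use of Rellich's lemma, and explicit in \cite{ACH19}. Without it the theorem is false. Take $\Omb=\{1<|x|<2\}\subset\R^2$ and an eigenvalue $\lambda>0$ of (\ref{buckling}) for the index $1$. For each $k>0$, set $n=\lambda/k^2$ in $\Omb$, so that $k^2$ is an eigenvalue of (\ref{buckling}). Define $X$ as the closure of $\ran\cH$. Then (\ref{facto}), the Fredholm property of $T$, Lemma \ref{lemPenalty} and Step 2 remain valid. If $T$ is injective, it is invertible. In that case $\Fa$ has dense range, because $\cH$ is injective, and $Z=\Omb$. We show that this happens for all but countably many $k$.

By rotation invariance, $T$ is diagonal in the basis $J_m(kr)e^{\pm im\varphi}$, $m\ge0$, where $J_m$ is now the Bessel function. Let $A_\mu$ be the matrix that sends $(y,y')(1)$ to $(y,y')(2)$ for the equation $y''+y'/r+(\mu-m^2/r^2)y=0$. If $T$ annihilates a basis function, the two total fields it generates agree for $r\ge2$ and are non zero multiples of it for $r\le1$. Then $(J_m(k),kJ_m'(k))$ is an eigenvector of $A_0^{-1}A_\lambda$. This matrix has determinant $1$ and does not depend on $k$, while $kJ_m'(k)/J_m(k)$ is meromorphic and non constant. Only countably many $k$ are therefore possible, unless $A_\lambda=\pm A_0$. In that case, some solution $y$ for $\mu=\lambda$ has the Cauchy data of $r^{-m}$ at $r=1$ and of $\pm r^{-m}$ at $r=2$. With $p=y'+my/r$, one has $p'=(m-1)p/r-\lambda y$ and
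\[
\big(r^{2m}(p^2+\lambda y^2)\big)'=(4m-2)\,r^{2m-1}p^2.
\]
The differentiated quantity equals $\lambda$ at both ends. Hence $p\equiv0$, and then $y\equiv0$, a contradiction.

\end{document}
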